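\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\let\phi=\varphi
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RT{\mathrm{RT}}
\def\RTE{\mathrm{RT}_{\mathrm{Euc}}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Optimality of the Bollob\'as-Erd\H{o}s graph]
{The Bollob\'as-Erd\H{o}s graph is optimal among Euclidean constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35, 05C55, 05C62}
\keywords{Ramsey-Tur\'an theory, Bollob\'as-Erd\H{o}s graph, phase transitions}

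\begin{abstract}
Dense $K_4$-free graphs with independence number at most $e^{-L}n$ exist for
$L\ll\sqrt{\log n/\log\log n}$, by Fox, Loh, and Zhao, and do not exist for
$L\gg\sqrt{\log n}$, by Sudakov. We close this gap for all graphs that, like the
Bollob\'as-Erd\H{o}s graph, owe their $K_4$-freeness to the self-duality of the
Euclidean ball. The dimension and the point set are arbitrary. In this class the
threshold is $\sqrt{\log n/\log\log n}$, and beyond it we determine the logarithm of
the largest edge density asymptotically for all $L=o(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted graphs}

Let $\RT(n,m,K_t)$ be the largest number of edges of a $K_t$-free graph $G$ with $n$
vertices and $\alpha(G)<m$. Letting first $n\to\infty$ and then $m/n\to0$ in the ratio
$\RT(n,m,K_t)/\binom n2$, one obtains the {\it Ramsey-Tur\'an density} $\rho(K_t)$.
For $r\ge2$ its values are
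\[
	\rho(K_{2r-1})=\frac{r-2}{r-1}
	\qquad\text{and}\qquad
	\rho(K_{2r})=\frac{3r-5}{3r-2}\,.
\]
Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS} derived the second formula from a
Tur\'an problem for graphs with edge weights $0$, $1$, and $2$. L\"uders and Reiher
proved an Andr\'asfai-Erd\H{o}s-S\'os theorem for these weighted graphs~\cite{LR-b}, and
they determined the asymptotic behaviour of $\RT(n,\delta n,K_t)$ for all small fixed
$\delta>0$ in~\cite{LR-a}.

To turn a weighted graph back into a simple graph one replaces its vertices by
triangle-free graphs of small independence number. The weights $0$ and $2$ then become
empty and complete bipartite graphs. The weight $1$, which accounts for the entire
difference between $\rho(K_{2r-1})$ and $\rho(K_{2r})$, calls for a $K_4$-free pair of
density about one half. Such pairs were found by Bollob\'as and Erd\H{o}s~\cite{BE76},
who thereby showed that Szemer\'edi's bound $\rho(K_4)\le\frac14$ from~\cite{Sz72} is
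sharp.

Their graph consists of two well distributed subsets $X$ and $Y$ of a high-dimensional
unit sphere. For a small parameter $\theta>0$, two points $u$, $v$ of the same set are
adjacent if $|u+v|\le\theta$, while $x\in X$ and $y\in Y$ are adjacent if
$\ip xy>\theta^2/4$.

\subsection{The phase transition}

How small can the independence number be before the weight $1$ becomes unavailable?
A question of this kind was raised by Erd\H{o}s, Hajnal, Simonovits, S\'os, and
Szemer\'edi~\cite{EHSSS}, and the following two results come close to answering it.
All logarithms are natural, and $f\ll g$ means $f/g\to0$.

\begin{thm}[Sudakov~\cite{Su03}]\label{thm:Su}
If $L\gg\sqrt{\log n}$, then $\RT(n,e^{-L}n,K_4)=o(n^2)$.
\end{thm}

\begin{thm}[Fox, Loh, and Zhao~\cite{FLZ15}]\label{thm:FLZ}
If $L\ll\sqrt{\log n/\log\log n}$, then
\[
	\RT(n,e^{-L}n,K_4)\ge\bigl(\tfrac18-o(1)\bigr)n^2\,.
\]
\end{thm}

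The first theorem is proved by dependent random choice and the second by a quantitative
analysis of the Bollob\'as-Erd\H{o}s graph. The factor $\log\log n$ enters because one
needs $(1/\theta)^{\Omega(h)}$ points to approximate an $h$-dimensional sphere at scale
$\theta$. It is natural to try to save this factor by using a more economical point set,
such as a lattice, a code, or the image of some other space under a nonlinear map. We
show that no choice of points can achieve this.

\subsection{Results}

The next definition retains only the reason why the graph of Bollob\'as and Erd\H{o}s is
$K_4$-free.

\begin{dfn}\label{dfn:euc}
A pair $(X,Y)$ of disjoint sets of vertices of a graph $G$ is {\it Euclidean} if for some
$d\ge1$ there is a map $\pi\colon X\cup Y\longrightarrow\RR^d$ such that
\begin{enumerate}[label=\upshape(E\arabic*)]
\item\label{E1} for every edge $uv$ within $X$ or within $Y$ the segment from $\pi(u)$ to
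	$\pi(v)$ meets the closed unit ball,
\item\label{E2} and for every edge $xy$ with $x\in X$ and $y\in Y$ we have
	$\ip{\pi(x)}{\pi(y)}>1$.
\end{enumerate}
The graph $G$ is {\it Euclidean} if $V(G)$ can be partitioned into two triangle-free sets
forming a Euclidean pair. We write $\RTE(n,m)$ for the largest number of edges of a
Euclidean graph $G$ with $n$ vertices and $\alpha(G)<m$.
\end{dfn}

Euclidean graphs are $K_4$-free. Indeed, a $K_4$ would have two vertices in each class,
and the two corresponding segments would contain points of the unit ball whose inner
product exceeds $1$. The Bollob\'as-Erd\H{o}s graph is Euclidean via $\pi(v)=2v/\theta$.
Notice that we assume nothing about the dimension, the lengths of the vectors, or their
distribution.

Our estimates involve the quantity
\[
	\Lambda=\Lambda(n,L)=\frac{L^2}{\log n}\,\log\Bigl(\frac{\log n}{L}\Bigr)\,.
\]
Here is the main result.

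\begin{thm}\label{thm:upper}
For every $\eps\in(0,\frac12)$ there is a constant $K$ such that the following holds
whenever $K\le L\le(\log n)/K$. If $G$ is a graph on $n$ vertices with
$\alpha(G)\le e^{-L}n$, then every Euclidean pair $(X,Y)$ in $G$ satisfies
\[
	e(X,Y)\le 2e^{-(1-\eps)\Lambda}n^2\,.
\]
\end{thm}

Dependent random choice alone gives an exponent of order $L^2/\log n$, without the last
factor of $\Lambda$. The exponent in Theorem~\ref{thm:upper} is optimal, including its
leading constant. This follows by running the argument of~\cites{BE76,FLZ15} with suitable
parameters.

\begin{thm}\label{thm:lower}
For every $\eps>0$ there is a constant $K$ such that whenever $K\le L\le(\log n)/K$ we have
\[
	\RTE(n,e^{-L}n)\ge\max\Bigl\{K^{-1}e^{-(1+\eps)\Lambda}n^2,\;
	\bigl(\tfrac18-K\sqrt\Lambda\,\bigr)n^2-n\Bigr\}\,.
\]
\end{thm}

Together these theorems describe the Euclidean problem on both sides of its threshold.

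\begin{cor}\label{cor:main}
Set $L_0=\sqrt{\log n/\log\log n}$.
\begin{enumerate}[label=\upshape({\itshape\alph*\,})]
\item If $1\ll L\ll L_0$, then $\RTE(n,e^{-L}n)=\bigl(\frac18+o(1)\bigr)n^2$.
\item If $L_0\ll L\ll\log n$, then $\RTE(n,e^{-L}n)=e^{-(1+o(1))\Lambda}n^2=o(n^2)$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\Lambda\to0$, so Theorem~\ref{thm:lower} and Szemer\'edi's bound apply.
In the second case $\Lambda\to\infty$, as one sees by treating $L\le(\log n)^{2/3}$ and
$L>(\log n)^{2/3}$ separately. Within a triangle-free class all neighbourhoods are
independent, whence the two classes span at most $e^{-L}n^2\le e^{-\Lambda}n^2$ edges.
Now use Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

In the same way $\RTE(n,n^{1-\delta})=n^{2-(1+o(1))\delta^2\log(1/\delta)}$, where
$\delta\to0$ and $n$ is sufficiently large in terms of $\delta$.

Theorem~\ref{thm:upper} applies to larger cliques as well. Fix $k\ge r\ge2$ and suppose
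that $V(G)$ is partitioned into $k$ triangle-free classes, among any $r$ of which two form a
Euclidean pair. The graphs attaining $\rho(K_{2r})$ in~\cite{EHSS} are of this kind. If
$\alpha(G)\le e^{-L}n$ with $L\gg L_0$, then only $o(n^2)$ edges lie within classes or in
Euclidean pairs, and the other edges form a $K_r$-free graph. So by Tur\'an's theorem the
density of $G$ is at most $\rho(K_{2r-1})+o(1)$.

We have not been able to remove the geometric hypothesis. For arbitrary $K_4$-free graphs
the gap between Theorems~\ref{thm:Su} and~\ref{thm:FLZ} remains open. What we prove is that
Theorem~\ref{thm:FLZ} cannot be improved without giving up the mechanism that keeps the
Bollob\'as-Erd\H{o}s graph $K_4$-free.

\section{Finding independent sets}

Suppose that the vertices of a graph are unit vectors and that $|u+v|\le\theta$ holds for all
edges $uv$. Karger, Motwani, and Sudan~\cite{KMS98} find independent sets in such graphs by
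taking the vertices at which a random linear function is large. For $N$ vertices this gives
a set of size about $N^{1-O(\theta^2)}$. We need to divide the loss in the exponent by
$\log(1/\theta)$, so as to match graphs on spheres like those analysed by Feige, Langberg,
and Schechtman~\cite{FLS04}.

To this end we replace the linear function by a smoothed version, which changes less along
edges. There are about $\log(1/\theta)$ scales at which one can smooth, and we select one at
which the point set has little entropy. Selecting a scale by volume growth is familiar from
metric embeddings (see e.g.~\cite{KLMN05}), and the smoothing is that of Eldan's stochastic
localisation~\cite{El13}.

Throughout this section $g$ denotes a standard Gaussian vector in $\RR^d$. We use three
facts about it.
\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} If $f\colon\RR^d\longrightarrow\RR$ is $b$-Lipschitz, then $f(g)$ has variance
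	at most $b^2$.
\item\label{G2} For unit vectors $y_1,\ldots,y_k$ we have
	$\EE\max_i\ip g{y_i}\le\sqrt{2\log k}$.
\item\label{G3} If $x$ is a random vector independent of $g$ that takes at most $k$ values,
	then
	\[
		\int_0^\infty a\,\EE\bigl|x-\EE[x\mid ax+g]\bigr|^2\,da\le\log k\,.
	\]
\end{enumerate}
The first two are standard. By a theorem of Guo, Shamai, and Verd\'u~\cite{GSV05} the
integrand in~\ref{G3} is the derivative with respect to $a$ of the mutual information between
$x$ and $ax+g$. This information lies in $[0,\log k]$, which gives the third.

\begin{lemma}\label{lem:round}
For every $\eps>0$ there are $\theta_0>0$ and $C$ with the following property. Let $H$ be a
graph on $N\le n$ vertices and let $0<\theta\le\theta_0$. If the vertices of $H$ can be
represented by unit vectors such that $|u+v|\le\theta$ holds for every edge $uv$, then
\[
	\alpha(H)\ge N\exp\Bigl(-(1+\eps)\frac{\theta^2\log n}{8\log(1/\theta)}-C\Bigr)\,.
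\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $(1+\eta)^4(1+2\eta)^2\le1+\eps$ and set
\[
	\gamma=\frac{\eta}{4(1+\eta)}\,,\qquad
	\Gamma=\log(2n)\,,\qquad M=\log(1/\theta)\,,\qquad h=\Gamma/M\,.
\]
By our choice of $\theta_0$ we may assume that $M$ is large in terms of $\eta$. We do not
distinguish vertices from their vectors. Let $Q$ be the multiset of the $2N$ vectors $\pm u$
with $u\in V(H)$. For $a>0$ define
\[
	\Psi_a(z)=\log\sum_{y\in Q}e^{a\ip zy}
	\qquad\text{and}\qquad
	m_a(z)=a^{-1}\nabla\Psi_a(z)\,.
\]
The function $\Psi_a$ is even and convex. Its gradient is odd, and it is $a$-Lipschitz,
since $m_a(z)$ is a convex combination of unit vectors. If $x$ is uniform in $Q$, then Bayes'
formula gives $\EE[x\mid ax+g]=m_a(ax+g)$, because all members of $Q$ have the same length.

\smallskip
{\it First step: the scale.}
Put $a_1=M\sqrt\Gamma$ and $a_2=\sqrt h/(M\theta)$, so that
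\[
	\log(a_2/a_1)=M-\tfrac52\log M\ge M/(1+\eta)\,.
\]
Owing to~\ref{G3} there is some $a\in[a_1,a_2]$ with
$a^2\,\EE|m_a(ax+g)-x|^2\le(1+\eta)h$. We fix this $a$ and write $\Psi=\Psi_a$, $m=m_a$, and
$R=(1+\eta)\sqrt h/a$. From now on $u$ is a uniformly random vertex of $H$ independent
of~$g$. As $m$ is odd, the last estimate remains valid with $u$ in place of~$x$. So Markov's
inequality yields
\begin{equation}\label{eq:regular}
	\PP\bigl(|m(au+g)-u|\le R\bigr)\ge1-\frac1{1+\eta}=4\gamma\,.
\end{equation}
Set
\[
	\Delta=a^2\bigl(R\theta+\tfrac12\theta^2\bigr)
	\qquad\text{and}\qquad
	\lambda=(1+\eta)\Bigl(\tfrac12(1+2\eta)\theta\sqrt h+\frac2{\sqrt\gamma}\Bigr)\,.
\]
Since $M$ is large, $a\le a_2$ implies $\Delta\le(1+2\eta)a\theta\sqrt h$, while $a\ge a_1$
implies $\lambda\le a/4$.

\smallskip
{\it Second step: the independent sets.}
Put $\kappa=a-\lambda$. For $z\in\RR^d$ let $I(z)$ be the set of all vertices $v$ with
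\[
	|m(z+\kappa v)-v|\le R
	\qquad\text{and}\qquad
	\Psi(z+\kappa v)-\Psi(z-\kappa v)>\Delta\,.
\]
We contend that $I(z)$ is independent. Assume that it spans an edge $vw$. In view of
$\ip v{v+w}=\frac12|v+w|^2$ we have $\ip{m(z+\kappa v)}{v+w}\le R\theta+\frac12\theta^2$.
Hence the convexity of $\Psi$ shows
\[
	\Psi(z-\kappa w)\ge\Psi(z+\kappa v)-a\kappa\ip{m(z+\kappa v)}{v+w}
	\ge\Psi(z+\kappa v)-\Delta\,.
\]
The same holds with $v$ and $w$ exchanged. The sum of these two estimates contradicts the
second condition in the definition of $I(z)$.

\smallskip
{\it Third step: planting a vertex.}
We will show that
\begin{equation}\label{eq:planted}
	\PP\bigl(u\in I(g+\lambda u)\bigr)\ge2\gamma\,.
\end{equation}
For $z=g+\lambda u$ we have $z+\kappa u=g+au$, so the first condition for $u\in I(z)$ is the
event in~\eqref{eq:regular}. In terms of the convex function $\phi(s)=\Psi(g-su)$ the second
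condition reads
\begin{equation}\label{eq:second}
	\bigl(\Psi(g+au)-\Psi(g-au)\bigr)+\bigl(\phi(a)-\phi(a-2\lambda)\bigr)>\Delta\,.
\end{equation}
For fixed $u$ the first bracket is an odd and $2a$-Lipschitz function of $g$. By~\ref{G1} and
Chebyshev's inequality it is at least $-2a/\sqrt\gamma$, except with probability at
most~$\gamma$.

To deal with the second bracket we put $W=\max_{y\in Q}\ip gy\ge0$. By~\ref{G2} we have
$W\le\sqrt{2\Gamma}/\gamma$, again except with probability at most $\gamma$. Clearly
$\phi(0)\le aW+\Gamma$, and the term $y=-u$ shows $\phi(a/2)\ge a^2/2-aW$. Using
$\sqrt\Gamma\le a/M$ we conclude that for every $s\ge a/2$
\[
	\phi'(s)\ge\frac{\phi(a/2)-\phi(0)}{a/2}\ge a-4W-\frac{2\Gamma}a
	\ge a\Bigl(1-\frac6{\gamma M}-\frac2{M^2}\Bigr)\ge\frac a{1+\eta}\,.
\]
Because of $a-2\lambda\ge a/2$ the left side of~\eqref{eq:second} is therefore at least
\[
	\frac{2\lambda a}{1+\eta}-\frac{2a}{\sqrt\gamma}
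	=(1+2\eta)a\theta\sqrt h+\frac{2a}{\sqrt\gamma}>\Delta\,.
\]
So~\eqref{eq:second} fails with probability at most $2\gamma$, which proves~\eqref{eq:planted}.

\smallskip
{\it Fourth step: removing the shift.}
As $\ip gu>1/\sqrt\gamma$ has probability at most $\gamma$, translating the Gaussian density
leads from~\eqref{eq:planted} to
\[
	\frac{\EE|I(g)|}N
	=\EE\Bigl[\mathbf 1_{\{u\in I(g+\lambda u)\}}\,e^{-\lambda\ip gu-\lambda^2/2}\Bigr]
	\ge\gamma\exp\Bigl(-\frac\lambda{\sqrt\gamma}-\frac{\lambda^2}2\Bigr)\,.
\]
Finally,
\[
	\frac\lambda{\sqrt\gamma}+\frac{\lambda^2}2
	\le(1+\eta)\frac{\lambda^2}2+O_\eta(1)
	\le(1+\eta)^4(1+2\eta)^2\,\frac{\theta^2h}8+O_\eta(1)\,,
\]
and $\theta^2h\le\theta^2\log n/\log(1/\theta)+1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:upper}}

Condition~\ref{E1} does not say that adjacent points are nearly antipodal. Most of them
could, for instance, be close to a small cap of the unit sphere. However, the condition is
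invariant under the projective transformations preserving the ball, and we use this freedom
to centre the points. Our way of finding the centre, by minimising a sum of signed hyperbolic
distances, is modelled on Springborn's centring of point sets on a sphere~\cite{Sp05}.

\begin{lemma}\label{lem:centre}
Let $\eta\in(0,1)$ and let $t\ge8/\eta$ be an integer. Suppose that $H$ is a graph on a set~$S$
with $\alpha(H)<|S|/4$, and that its vertices are represented by points in $\RR^d$ such that
the segment of every edge meets the open unit ball. Then one of the following holds.
\begin{enumerate}[label=\upshape({\itshape\alph*\,})]
\item\label{it:a} With probability at least $\eta/4$ the convex hull of $t$ independent,
	uniformly random members of $S$ meets the closed unit ball.
\item\label{it:b} Some $S'\subseteq S$ with $|S'|\ge|S|/t^2$ can be represented by unit
	vectors $\hat y$ such that $|\hat u+\hat v|\le2(1+\eta)/\sqrt t$ holds for every edge $uv$
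	of $H[S']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be the set of vertices outside the closed unit ball. We may suppose
$|S_0|\ge|S|/2$, for otherwise~\ref{it:a} is clear. On $\RR\times\RR^d$ we consider the form
$[(s,z),(s',z')]=ss'-\ip z{z'}$ and the cone $\cK=\{(s,z)\colon|z|\le s\}$. For $y\in S_0$ put
\[
	\widetilde y=\frac{(1,y)}{\sqrt{|y|^2-1}}\,,
\]
so that $[\widetilde y,\widetilde y]=-1$. If $uv$ is an edge within $S_0$, then a nonnegative
combination of $\widetilde u$ and $\widetilde v$ lies in the interior of $\cK$. Every interior
point of $\cK$ has a positive product with every nonzero $q\in\cK$. Consequently
\begin{equation}\label{eq:minority}
	\bigl|\{y\in S_0\colon[q,\widetilde y]\le0\}\bigr|\le\alpha(H)<|S_0|/2
	\qquad\text{for all }q\in\cK\setminus\{0\}\,.
\end{equation}

Next we show that the function
\[
	\Phi(p)=\sum_{y\in S_0}\arsinh\,[p,\widetilde y]
\]
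attains a minimum on the hyperboloid $\{p\in\cK\colon[p,p]=1\}$. Its points have the form
$p=(\cosh r,\xi\sinh r)$ with $r\ge0$ and $|\xi|=1$. Take a sequence of them with $r\to\infty$.
Passing to a subsequence we may assume that $p/\cosh r$ converges to some
$q\in\cK\setminus\{0\}$. The terms of $\Phi(p)$ with $[q,\widetilde y]>0$ equal $r+O(1)$, and
all other terms are at least $-r-O(1)$. Thus~\eqref{eq:minority} yields $\Phi(p)\to\infty$,
and the minimum exists.

Let $T$ be a Lorentz transformation, i.e., a linear map preserving the form and the cone
$\cK$, that sends a minimiser to $(1,0)$. Write $T\widetilde y=(s_y,z_y)$ and notice that
$|z_y|^2=1+s_y^2$. For every unit vector $\xi$ the function
\[
	r\longmapsto\sum_{y\in S_0}\arsinh\bigl(s_y\cosh r-\ip\xi{z_y}\sinh r\bigr)
\]
is minimal at $r=0$. By differentiating we learn that the unit vectors $\hat y=z_y/|z_y|$
satisfy
\begin{equation}\label{eq:centred}
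	\sum_{y\in S_0}\hat y=0\,.
\end{equation}
With $\tau_y=s_y/|z_y|$ the vector $(\tau_y,\hat y)$ is a positive multiple of $T(1,y)$. Set
\[
	S'=\bigl\{y\in S_0\colon\tau_y\le(1+\eta)/\sqrt t\,\bigr\}\,.
\]

\smallskip
{\it First case: $|S'|\ge|S|/t^2$.}
For every edge $uv$ within $S'$ some convex combination of $(\tau_u,\hat u)$ and
$(\tau_v,\hat v)$ lies in $\cK$. So the chord from $\hat u$ to $\hat v$ contains a point of
norm at most $(1+\eta)/\sqrt t$. As the point of this chord closest to the origin is its
midpoint,~\ref{it:b} follows.

\smallskip
{\it Second case: $|S'|<|S|/t^2$.}
The event in~\ref{it:a} occurs whenever one of the chosen vertices is outside $S_0$. Hence it
suffices to prove~\ref{it:a} for independent, uniformly random $y_1,\ldots,y_t\in S_0$. With
probability at least $1-2/t$ none of them is in $S'$, in which case
$\sum_i\tau_{y_i}>(1+\eta)\sqrt t$. Moreover,~\eqref{eq:centred} gives
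$\EE|\sum_i\hat y_i|^2=t$, so that $|\sum_i\hat y_i|\le(1+\eta)\sqrt t$ has probability at least
$1-(1+\eta)^{-2}\ge\eta/2$. Both events occur with probability at least
$\eta/2-2/t\ge\eta/4$, and then $\sum_i(\tau_{y_i},\hat y_i)\in\cK$. Applying $T^{-1}$ we find
a positive combination of the vectors $(1,y_i)$ in $\cK$. In other words, a convex combination
of the points $y_i$ lies in the closed unit ball.
\end{proof}

We shall apply this lemma to neighbourhoods. If the second alternative ever occurs, we can use
Lemma~\ref{lem:round}. If it never does, we can use dependent random choice as in~\cite{Su03},
and no vertices need to be deleted afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\eta\in(0,\frac14)$ so small that
\begin{equation}\label{eq:eta}
	\frac{(1+\eta)^3(1-\eps)}{1-2\eta}<1-3\eta\,.
\end{equation}
Put $\ell=(\log n)/L$, so that $\Lambda=L(\log\ell)/\ell$. Both $L$ and $\ell$ are at least $K$,
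which we take to be large in terms of $\eps$ and $\eta$. Terms $o(1)$ tend to zero as
$K\to\infty$.

Let $\pi$ be as in Definition~\ref{dfn:euc}. Multiplying $\pi$ by a number slightly smaller
than $1$ we can keep~\ref{E2} and ensure that the segments in~\ref{E1} meet the open unit ball.
Assume for the sake of contradiction that
\[
	e(X,Y)=2e^{-P}n^2\qquad\text{for some}\qquad P<(1-\eps)\Lambda\,.
\]
Then $2<P<\Lambda\le\eta L$, where the first inequality comes from $e(X,Y)\le n^2/4$. The set
$X^*$ of vertices in $X$ with at least $e^{-P}n$ neighbours in $Y$ has size at least
$e^{-P}n$. Define
\[
	t=\Bigl\lfloor\frac{(1-2\eta)\ell}{(1-\eps)\log\ell}\Bigr\rfloor\,.
\]
We have $t\ge8/\eta$ and $tP\le(1-2\eta)L$, whence also $t\le L$. Due to
$\alpha(G)\le e^{-L}n<e^{-P}n/4$, Lemma~\ref{lem:centre} applies to $S=N(x)\cap Y$ for every
$x\in X^*$.

\smallskip
{\it First case: alternative~\ref{it:a} holds for every $x\in X^*$.}
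Choose $y_1,\ldots,y_t\in Y$ independently and uniformly at random. If the convex hull of
$\pi(y_1),\ldots,\pi(y_t)$ meets the closed unit ball, let $U$ be the set of their common
neighbours in $X$. Otherwise put $U=\varnothing$.

The set $U$ is always independent. For if $z$ is a point of the closed unit ball in this convex
hull, then~\ref{E2} yields $\ip{\pi(x)}z>1$ for all $x\in U$. So no segment between two points
of $\pi[U]$ meets the unit ball.

A vertex $x\in X^*$ is adjacent to all of $y_1,\ldots,y_t$ with probability at least $e^{-tP}$.
Conditionally on this event they are independent and uniform in $N(x)\cap Y$. Therefore
\[
	\alpha(G)\ge\EE|U|\ge e^{-P}n\cdot e^{-tP}\cdot\tfrac\eta4
	\ge\tfrac\eta4\,e^{-(1-\eta)L}n>e^{-L}n\,,
\]
which is absurd.

\smallskip
{\it Second case: alternative~\ref{it:b} holds for some $x\in X^*$.}
We obtain a set $S'$ of at least $e^{-P}n/t^2$ vertices to which Lemma~\ref{lem:round} applies
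with $\theta=2(1+\eta)/\sqrt t$ and with $\eta$ in place of~$\eps$. Since
$\log(1/\theta)=(\frac12+o(1))\log\ell$ and $\log n=\ell L$, we have
\[
	(1+\eta)\frac{\theta^2\log n}{8\log(1/\theta)}
	=(1+o(1))\frac{(1+\eta)^3\ell L}{t\log\ell}
	=(1+o(1))\frac{(1+\eta)^3(1-\eps)}{1-2\eta}L
	\overset{\eqref{eq:eta}}{\le}(1-3\eta)L\,.
\]
Together with $P\le\eta L$ and $2\log t+C\le2\log L+C\le\eta L$ this shows
$\alpha(G)\ge e^{-(1-\eta)L}n$, and we have again reached a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm:lower}}

Let $\mu$ be the uniform probability measure on the unit sphere in $\RR^h$. We require two
standard estimates and include their short proofs in order to keep track of the constants. The
argument for the first is due to Arias-de-Reyna, Ball, and Villa~\cite{ABV98}.

\begin{lemma}\label{lem:sphere}
\begin{enumerate}[label=\upshape({\itshape\roman*\,})]
\item\label{it:conc} If $0<\delta\le1$ and a Borel subset $A$ of the sphere satisfies
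	$|x+x'|\ge\delta$ for all $x,x'\in A$, then $\mu(A)\le e^{-h\delta^2/8}$.
\item\label{it:cap} For every $\eta\in(0,1)$ there is some $c>0$ such that for $h\ge1/c$ and
	$0\le s\le c$ the cap $\{x\colon x_1>s\}$ has measure at least
	\[
		\max\bigl\{c\,e^{-(1+\eta)^2hs^2/2},\ \tfrac12-s\sqrt h\bigr\}\,.
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:conc} we may assume that $A$ is closed. The set
$B=\{rx\colon x\in A,\ 0\le r\le1\}$ occupies a proportion $\mu(A)$ of the unit ball. By
convexity every point of $\frac12(B-B)$ has norm at most
$\max\{\frac12,\sqrt{1-\delta^2/4}\}$. So the Brunn-Minkowski inequality gives
$\mu(A)\le(1-\delta^2/4)^{h/2}$.

For~\ref{it:cap} we recall that $x_1$ has the density $c_h(1-r^2)^{(h-3)/2}$ on $[-1,1]$, where
$\sqrt h/4\le c_h\le\sqrt h$ for $h\ge5$. This implies the second bound. If $c$ is small, then
for $r\in[s,s+h^{-1/2}]$ we have
\[
	(1-r^2)^{(h-3)/2}\ge e^{-(1+\eta)hr^2/2}
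	\qquad\text{and}\qquad
	hr^2\le(1+\eta)hs^2+1+\eta^{-1}\,.
\]
Integrating over this interval we get the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta>0$ be small in terms of $\eps$, and let $K$ be large in terms of~$\eta$. As before we
write $\ell=(\log n)/L$. Set
\[
	h=\Bigl\lfloor\frac{2(1-\eta)\log n}{\log\ell}\Bigr\rfloor\,,\qquad
	\theta^2=\frac{8(1+\eta)L}{(1-\eta)^2h}\,,\qquad\text{and}\qquad
	k=\lfloor n/2\rfloor\,.
\]
Then $h$ is large and $\theta^2=\Theta((\log\ell)/\ell)$ is small. By the usual volume argument
the sphere can be partitioned into at most
\[
	\bigl(12/(\eta\theta)\bigr)^h=\exp\bigl((\tfrac12+o(1))h\log\ell\bigr)\le n^{1-\eta/2}
\]
cells of diameter at most $\eta\theta/2$. Going through these cells one after another we cut the
sphere into $k$ pieces of measure $1/k$, all but at most $n^{1-\eta/2}$ of which are contained
in a single cell. We call the latter pieces {\it small}.

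From each piece we select, independently and uniformly at random, one point for $X$ and one
point for $Y$. Two points $u$, $v$ of the same class are joined if $|u+v|\le\theta$, and
$x\in X$ is joined to $y\in Y$ if $\ip xy>\theta^2/4$. If $n$ is odd we add an isolated vertex.
Any three unit vectors satisfy
\[
	|u+v|^2+|v+w|^2+|w+u|^2=|u+v+w|^2+3\ge3\,,
\]
so both classes are triangle-free. Thus $\pi(v)=2v/\theta$ shows that the resulting graph $G$
is Euclidean.

Given an independent subset of $X$ or of $Y$, let $A$ be the union of the small pieces from
which its members were selected. All $x,x'\in A$ satisfy $|x+x'|\ge(1-\eta)\theta$, whence
$\mu(A)\le e^{-(1+\eta)L}$ by Lemma~\ref{lem:sphere}\ref{it:conc}. For every outcome of the
random choices we therefore have
\[
	\alpha(G)\le2\bigl(ke^{-(1+\eta)L}+n^{1-\eta/2}\bigr)+1<e^{-L}n\,.
\]

The expected value of $e(X,Y)$ is $k^2$ times the measure of the cap $\{x\colon x_1>s\}$ with
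$s=\theta^2/4$. Moreover,
\[
	\frac{hs^2}2=\frac{2(1+\eta)^2L^2}{(1-\eta)^4h}=\bigl(1+O(\eta)\bigr)\Lambda\,.
\]
So both of the desired bounds follow from Lemma~\ref{lem:sphere}\ref{it:cap}.
\end{proof}

\end{document}
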